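\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=(\arabic*)}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{question*}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Kb}{\overline K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calL}{\mathcal L}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
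\newcommand{\PP}{\mathfrak P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Tl}{\mathrm T_\ell}
\newcommand{\Vl}{\mathrm V_\ell}
\newcommand{\Din}{\Delta_{\mathrm{in}}}
\newcommand{\Df}{\Delta_{\mathrm{fib}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divisor}{div}

\title{Hilbert irreducibility for integral points on torus torsors over abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the integral points on a torsor under a split torus over an abelian variety have the weak Hilbert property as soon as they are Zariski dense. This answers the question of Campana and Corvaja--Zannier for these varieties, which include the Poincar\'e torsors and in general have non-abelian nilpotent fundamental group. The result holds over any ring of $S$-integers, even when each fiber has only finitely many integral points. The main step shows that the reductions of the integral points at suitable primes nevertheless fill out the fibers. As an application, we obtain Hilbert's irreducibility theorem and an analogue of Pisot's $d$th root conjecture for elliptic divisibility sequences.
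\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$, and let $p\colon T\to A$ be a torsor under a split torus $G$. In this article we prove Hilbert's irreducibility theorem for the integral points of $T$. By a \emph{cover} of $T$ we mean a finite surjective morphism $Y\to T$ with $Y$ normal and integral. It is \emph{ramified} if it is not \'etale.

\begin{theorem}\label{thm:integral}
Let $S$ be a finite, possibly empty, set of primes of $K$, and let $\calT$ be a separated model of $T$ of finite type over the ring $\calO_S$ of $S$-integers. Suppose that $\calT(\calO_S)$ is Zariski dense in $T$. Then, for all ramified covers $\pi_i\colon Y_i\to T$, $1\le i\le n$, the set
\[
\calT(\calO_S)\smallsetminus\bigcup_{i=1}^n\pi_i\bigl(Y_i(K)\bigr)
\]
is Zariski dense in $T$.
\end{theorem}

The following example shows where the difficulty lies. Let $J/\Q$ be a Jacobian with $J(\Q)$ Zariski dense, and let $T$ be the Poincar\'e torsor over $J\times J^\vee$, with the model over $\Z$ used in \cite{EL}. Its integral points are Zariski dense (Proposition~\ref{prop:integral}). However, since $\Z^\times=\{\pm1\}$, each fiber of $p$ contains at most two of them. One therefore cannot combine an irreducibility theorem on the base with one for the integral points of the fibers. Nor is there a group law on $T$: the fundamental group of $T(\C)$ is a Heisenberg group, whereas that of a connected algebraic group is abelian.

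The conclusion of Theorem~\ref{thm:integral} is called the \emph{weak Hilbert property}. It was introduced by Corvaja and Zannier \cite{CZ}; \'etale covers are excluded because of the Chevalley--Weil theorem. Their conjectures, together with those of Campana, lead to the following problem (see \cite[Conjecture~1.7]{CDJLZ} for the proper case and \cite{FJ} for a survey).

\begin{question*}
If the integral points of a smooth variety are Zariski dense, do they have the weak Hilbert property, at least after enlarging $K$ and $S$?
\end{question*}

Theorem~\ref{thm:integral} gives a positive answer for $T$, with no enlargement. Our method also applies to much sparser sets. The theorem of the cube singles out \emph{quadratic sequences} in $T(K)$ (Definition~\ref{def:quadratic}), which play the role of arithmetic progressions in a group.

\begin{theorem}\label{thm:sequence}
Let $(t_k)_{k\in\Z}$ be a Zariski dense quadratic sequence in $T(K)$, and let $Y_1,\dots,Y_n$ be covers of $T$.
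\begin{enumerate}
\item If all the $Y_i$ are ramified, then for all $k$ in some arithmetic progression their fibers over $t_k$ have no $K$-point.
\item If no $Y_i$ has a non-trivial \'etale subcover, then for all $k$ in some arithmetic progression their fibers over $t_k$ are integral.
\end{enumerate}
\end{theorem}

The simplest case concerns elliptic divisibility sequences. Let $E/K$ be an elliptic curve in Weierstrass form, let $P\in E(K)$ have infinite order, and let $W_k=\psi_k(P)$ be the value at $P$ of the $k$th division polynomial.

\begin{cor}\label{cor:eds}\leavevmode
\begin{enumerate}
\item Let $F\in K[w,X]$ be irreducible, of positive degree in $X$. Every arithmetic progression contains a subprogression on which $F(W_k,X)$ is irreducible over $K$.
\item Let $d\ge2$ and let $f\in K(E)(w)$ be non-zero. If $f(kP,W_k)$ is a $d$th power in $K$ for all large $k$ at which it is defined, then $f=gh^d$, where $h\in K(E)(w)$ and $g\in K(E)$ has divisor divisible by $d$.
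\end{enumerate}
\end{cor}

Part (1) fails for geometric progressions, as the polynomial $X^2-w$ shows. Part (2) is an elliptic counterpart of Pisot's $d$th root conjecture for linear recurrences, proved by Zannier \cite{ZPisot}.

\subsubsection*{Relation to other work}

Irreducibility theorems for Zariski dense subgroups were proved by Ferretti--Zannier \cite{FZ} and Corvaja \cite{Cor} for linear algebraic groups, by Zannier \cite{Z} for powers of an elliptic curve without complex multiplication, and by Corvaja, Demeio, Javanpeykar, Lombardo and Zannier \cite{CDJLZ} for all abelian varieties. See also \cite{SS} for recent work on $\Gm$. We know of no earlier result of this kind for torsors that are not algebraically trivial. Such statements are predicted by the conjectures of Lang and Vojta. A proof of the strong Bombieri--Lang conjecture has been announced by OpenAI, as reported in \cite{LH}; nothing below depends on it.

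The plan of finding a torsion point with irreducible fiber, and then a rational point congruent to it modulo a well-chosen prime, is due to Zannier \cite{Z} and is also the basis of \cite{CDJLZ}. Edixhoven and Lido \cite{EL} used the biextension structure to parameterize the integral points of the Poincar\'e torsor, and our quadratic maps are a variant of their parameterization in the language of cubical structures \cite{Breen}. Lemma~\ref{lem:ward} extends Ward's symmetry formula \cite{Ward}, whose relation with the Tate pairing is explained by Stange \cite{Stange}. The new ingredient is Proposition~\ref{prop:fill}, which controls the reductions of a quadratic map inside one fiber.

\subsubsection*{Structure of this article}

Section~\ref{sec:def} contains the definitions and the two irreducibility theorems that we use. In Section~\ref{sec:overview} we state the general form of our result and outline its proof. Section~\ref{sec:kummer} concerns Kummer theory on semi-abelian varieties, which we apply in Section~\ref{sec:reduction} to the reductions of quadratic maps. We prove the general result in Section~\ref{sec:covers} and deduce Theorem~\ref{thm:integral} in Section~\ref{sec:integral}. Section~\ref{sec:example} treats elliptic divisibility sequences.

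\subsection{Notation}

\begin{itemize}[itemsep=1pt]
\item $T_x$ is the fiber of $T$ over $x\in A$, and $\otimes$ is the product of $G$-torsors.
\item $T^\chi$ is the push-out of $T$ by a character $\chi\colon G\to\Gm$, and $\calL_\chi$ is the associated line bundle.
\item $\tau_x$ is the translation by $x$, and $\varphi_{\calL}(x)=\tau_x^*\calL\otimes\calL^{-1}$.
\item $\Lambda=\Z^r$, with basis $e_1,\dots,e_r$. A \emph{coset} in $\Lambda$ always means a coset of a subgroup of finite index.
\item $\Tl M$ is the Tate module of a semi-abelian variety $M$, and $\Vl M=\Tl M\otimes\Q_\ell$.
\item $\PP$ denotes a finite place of $\Kb$. ``Almost all $\PP$'' means all $\PP$ outside those above a finite set of primes of $K$.
\end{itemize}
Tori are written multiplicatively. We assume $G\ne1$, the case $G=1$ being \cite{CDJLZ}.

\section{Basic definitions}\label{sec:def}

\subsection{The theorem of the cube}

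Let $I$ be the augmentation ideal of the group ring $\Z[\Lambda]$. The quotient $\Z[\Lambda]/I^3$ is free on the classes $[\nu]$ with $\nu$ in
\[
\mathcal N=\{0\}\cup\{e_i\}\cup\{e_i+e_j: i\le j\}.
\]
A map $q$ from $\Lambda$ to an abelian group is \emph{polynomial} if its linear extension kills $I^3$. In additive notation, this means that
\begin{equation}\label{eq:poly}
q(\lambda)=q(0)+\sum_i\lambda_ib_i+\sum_i\binom{\lambda_i}{2}b_{ii}+\sum_{i<j}\lambda_i\lambda_jb_{ij}
\end{equation}
for some elements $b_i,b_{ij}$. In particular, $q(2m\lambda)-q(0)$ is a combination of the $mb_i$ and $mb_{ij}$ whose coefficients are integer polynomials in $\lambda$ of degree at most $2$.

For $\lambda\in\Lambda$, let $s_\lambda\colon A^{r+1}\to A$ be the map $(x_0,\dots,x_r)\mapsto x_0+\sum\lambda_ix_i$. To $R=\sum c_\lambda[\lambda]\in I^3$ we attach the $G$-torsor
\[
T^R=\bigotimes_\lambda(s_\lambda^*T)^{\otimes c_\lambda}
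\]
on $A^{r+1}$. It is trivial by the theorem of the cube \cite[\S6]{Mum}. Since $\sum c_\lambda=0$, its fiber at the origin is canonically $G$. Every morphism from an abelian variety to $G$ is constant, so $T^R$ has a unique section $1_R$ with value $1$ at the origin.

We refer to this uniqueness as \emph{rigidity}. It gives $1_{R+R'}=1_R\otimes1_{R'}$. It also shows that, on an abelian subvariety where the factors of $T^R$ cancel formally, $1_R$ is the tautological section.

\subsection{Quadratic maps}

\begin{defi}\label{def:quadratic}
A map $\omega\colon\Lambda\to T(K)$ is \emph{quadratic} if there is $x\in A(K)^{r+1}$ such that $p(\omega(\lambda))=s_\lambda(x)$ for all $\lambda$, and
\[
\bigotimes_\lambda\omega(\lambda)^{\otimes c_\lambda}=1_R(x)\qquad\text{for all }R=\sum c_\lambda[\lambda]\in I^3.
\]
When $\Lambda=\Z$ we speak of a \emph{quadratic sequence}.
\end{defi}

\begin{lemma}\label{lem:basic}\leavevmode
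\begin{enumerate}
\item Given $x$, any choice of $K$-points $\omega(\nu)$ over $s_\nu(x)$, for $\nu\in\mathcal N$, extends uniquely to a quadratic map. The quadratic maps over $x$ are the products of one of them by the polynomial maps $\Lambda\to G(K)$.
\item Quadratic maps remain quadratic after composition with an affine map $\Z^{r'}\to\Lambda$. The same holds for composition with a morphism of torsors that is equivariant for a homomorphism of tori and lies over a morphism of abelian varieties, possibly involving a translation.
\item Let $\omega$ be quadratic. For all but finitely many primes $\pp$ of $K$, all the $\omega(\lambda)$ are integral at $\pp$, and $\omega\bmod\pp$ is constant on the cosets of some subgroup of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $I^3$ has a basis consisting of one element $R_\lambda=[\lambda]-\sum_{\nu\in\mathcal N}c_\nu(\lambda)[\nu]$ for each $\lambda\notin\mathcal N$. The condition for $R_\lambda$ defines $\omega(\lambda)$, and the other conditions follow by multiplicativity. The second assertion is immediate from the definition.

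(2) This follows from rigidity. For translations, use that $1_R$ is tautological on $x_1=\dots=x_r=0$.

(3) After inverting finitely many primes, $A$ extends to an abelian scheme, $T$ extends to a torsor over it, and the $\omega(\nu)$ with $\nu\in\mathcal N$ are integral. Each $1_R$ then extends to a section of the extended torsor, since it is a unit along the zero section and the special fibers are irreducible. Hence all $\omega(\lambda)$ are integral, and $\omega\bmod\pp$ is quadratic. Let $\Lambda'$ be the kernel of $\lambda\mapsto\sum\lambda_ix_i\bmod\pp$. By rigidity, $\mu\mapsto\omega(\lambda_0+\mu)/\omega(\lambda_0)$ reduces to a polynomial map $\Lambda'\to G(\F_\pp)$. By \eqref{eq:poly} it is trivial on $2m\Lambda'$, where $m=\#G(\F_\pp)$.
\end{proof}

By (2), after choosing a basis, we can regard the restriction of a quadratic map to a coset as a quadratic map.

\subsection{Rich maps}

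\begin{defi}\label{def:rich}
Let $(t_k)$ be a quadratic sequence with $p(t_k)=a_0+ka$, and let $\chi$ be a character of $G$. The sequence is \emph{degenerate at $\chi$} if there are integers $m,n\ge1$, an abelian subvariety $B\subset A_{\Kb}$ containing $na$, and a section of $T^{\chi^m}$ over $a_0+B$ that passes through the images of all the $t_{nk}$.

A quadratic map $\omega$ is \emph{rich} if $p(\omega(\Lambda))$ is Zariski dense in $A$ and the following holds. For every $\lambda_0\in\Lambda$ and every finite set $\calX$ of non-trivial characters, there is $\mu\in\Lambda$ such that $k\mapsto\omega(\lambda_0+k\mu)$ is degenerate at no $\chi\in\calX$.
\end{defi}

Degeneracy is unchanged if $\mu$ is replaced by a positive multiple. Hence richness is preserved by restriction to a coset. It is also preserved by finite extensions of $K$.

\begin{lemma}\label{lem:denserich}
A Zariski dense quadratic sequence is rich.
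\end{lemma}

\begin{proof}
Take $\mu=1$, and suppose that some shift of the sequence is degenerate at $\chi\ne1$. Then $B=A$, so $T^{\chi^m}\cong\Gm\times A$. The first coordinate defines a non-constant function $f$ on $T$. The map $k\mapsto f(t_k)$ is polynomial and constant on an arithmetic progression. Its image is therefore finite, which contradicts density.
\end{proof}

\subsection{Two irreducibility theorems}

We use the following results on abelian varieties and on torsion points of tori.

\begin{theorem}[{\cite[Theorem~1.4]{CDJLZ}}]\label{thm:CDJLZ}
Let $\Omega\subset A(K)$ be a Zariski dense subgroup, and let $Z\to A$ be a cover with no non-trivial \'etale subcover. Then the fiber of $Z$ is integral over every point of some coset of a subgroup of finite index in $\Omega$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.1]{Z}}, after \cite{DZ}]\label{thm:DZ}
Let $L$ be a number field and let $L^c$ be its extension by all roots of unity. Let $V\to G$ be a cover over $L$ whose pull-back by $[m]\colon G\to G$ is geometrically irreducible for every $m\ge1$. Then, for all torsion points $\zeta\in G$ outside a proper closed subset, the points of $V$ over $\zeta$ have degree $\deg(V/G)$ over $L^c$.
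\end{theorem}

\section{Overview of the method}\label{sec:overview}

All the results of the introduction follow from the next statement.

\begin{theorem}\label{thm:main}
Let $\omega\colon\Lambda\to T(K)$ be a rich quadratic map, let $Y_1,\dots,Y_n$ be covers of $T$, and let $W\subsetneq T$ be closed. There is a coset $C\subset\Lambda$ such that, for all $\lambda\in C$, we have $\omega(\lambda)\notin W$ and:
\begin{enumerate}
\item if $Y_i$ is ramified, its fiber over $\omega(\lambda)$ has no $K$-point;
\item if $Y_i$ has no non-trivial \'etale subcover, its fiber over $\omega(\lambda)$ is integral.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:denserich}, this gives Theorem~\ref{thm:sequence}.

To prove it, we reduce to a Galois cover with group $\Delta$. Let $\Df\subset\Delta$ be the monodromy group of a general fiber of $p$. The quotient $\Delta/\Df$ comes from a cover of $A$, to which Theorem~\ref{thm:CDJLZ} applies. It remains to realize the elements of $\Df$ as Frobenius elements.

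Although $\omega$ may meet a fiber of $p$ in a single point $t_0$, its reduction modulo a prime returns to that fiber periodically, each time multiplied by an element of $G$. We express this element in terms of points on two semi-abelian varieties, and use Kummer theory to prescribe it. The outcome is a Zariski dense set of torsion points $\zeta\in G$, each of which satisfies a congruence
\[
\omega(\lambda)\equiv\zeta\cdot t_0\pmod{\PP}
\]
for suitable $\lambda$ and $\PP$. Theorem~\ref{thm:DZ} lets us choose $\zeta$ so that the fiber of the cover over $\zeta\cdot t_0$ has group $\Df$. The condition imposed on $\PP$ takes place in an extension of $\ell$-power degree. For $\ell>\#\Delta$, it is therefore compatible with any choice of Frobenius element in $\Df$.

\begin{remark}
For $r>1$ we do not claim that every Zariski dense quadratic map is rich. The maps constructed from integral points in Section~\ref{sec:integral} are rich, which is all that we need.
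\end{remark}

\section{Kummer theory on semi-abelian varieties}\label{sec:kummer}

In this section $L$ is a number field, $\ell$ is a prime, and $M/L$ is an extension of an abelian variety $B$ by a split torus $H\ne1$. We fix $\gamma\in M(L)$ whose image $b$ generates a Zariski dense subgroup of $B$. We allow $B=0$.

For a character $\psi$ of $H$, let $Q_\psi\in B^\vee(L)$ be the class of the push-out $M^\psi$. We call $\psi$
\begin{itemize}[itemsep=1pt]
\item \emph{toric} if $M^\psi\cong\Gm\times B$ and the first coordinate of the image of $\gamma$ is not a root of unity;
\item \emph{abelian} if $Q_\psi$ has infinite order;
\item \emph{symplectic} if it is abelian and $Q_\psi=\varphi_\calL(b)$ for a line bundle $\calL$ on $B$.
\end{itemize}

\subsection{The Galois Lie algebra}

Choose a compatible system $(\gamma_j)_{j\ge0}$ of $\ell^j$-division points of $\gamma$, and let $\kappa(\sigma)=(\sigma\gamma_j-\gamma_j)_j\in\Tl M$ be the Kummer cocycle. Then $\Gal(\overline L/L)$ acts on $\Vl M\oplus\Q_\ell$ by
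\[
\sigma(v,s)=(\sigma v+s\kappa(\sigma),s).
\]
Let $L_\infty$ be the field cut out by this representation, and let $\fg$ be the Lie algebra of $\Gal(L_\infty/L)$. Fix a splitting $\Tl M=\Tl H\oplus\Tl B$ of $\Z_\ell$-modules, and identify $\Z_\ell(1)$ with $\Z_\ell$. Norms are taken with respect to these lattices. An element of $\fg$ has the form
\[
X=\begin{pmatrix}c(X)&\eta(X)&z(X)\\0&X_B&u(X)\\0&0&0\end{pmatrix}
\qquad\text{on }\Vl H\oplus\Vl B\oplus\Q_\ell,
\]
where $c(X)$ is a scalar. Put $\fh=\ker c$ and $\fu=\{X\in\fh:X_B=0\}$. For $X\in\fh$ and $U\in\fu$ we have $[X,U]\in\fu$ and
\begin{equation}\label{eq:bracket}
u([X,U])=X_Bu(U),\qquad \eta([X,U])=-\eta(U)X_B.
\end{equation}
Each character $\psi$ of $H$ defines a bilinear form $\beta_\psi(U,U')=\psi\bigl(\eta(U)u(U')\bigr)$ on $\fu$.

\begin{lemma}\label{lem:lie}\leavevmode
\begin{enumerate}
\item There is $X_0\in\fg$ with $(X_0)_B=1$ and $c(X_0)=2$.
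\item There is $X\in\fh$ with $X_B$ invertible.
\item If $\psi$ is abelian, then $\beta_\psi\ne0$. If $\psi$ is symplectic, then $\beta_\psi$ is moreover alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything is clear if $B=0$, so assume $B\ne0$. The Weil pairing gives $c(X)=\operatorname{tr}(X_B)/\dim B$. By Bogomolov \cite{Bog}, the Galois image on $\Vl B$ contains an open group of homotheties, which proves (1).

By Sen \cite{Sen}, the image of $\fg\otimes\C_\ell$ in $\End(\Vl B)\otimes\C_\ell$ contains the Hodge--Tate operator $\Theta$, whose eigenvalues are $0$ and $1$ with equal multiplicities. The operator $2\Theta-1$ is invertible and has trace $0$. So $\det X_B$ does not vanish identically on $\fh$, which proves (2).

For (3) we follow the usual argument of Kummer theory \cite{Ribet}. Let $L_B=L(B[\ell^\infty])$. Because of the homotheties, $H^1(\Gal(L_B/L),\Vl B)=0$ by Sah's lemma. Hence the Kummer map
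\[
B(L)\otimes\Q_\ell\longrightarrow\Hom\bigl(\Gal(\overline L/L_B),\Vl B\bigr)
\]
is injective, and the same holds for $B^\vee$.

The space $u(\fu)$ is the Galois submodule spanned by the values of the Kummer map of $b$. Suppose it is not all of $\Vl B$. By Faltings's semisimplicity and endomorphism theorems \cite{Fal}, it is killed by a non-zero element of $\End(B)\otimes\Q_\ell$, which then kills $b$. This is impossible, since $\End(B)\to B(L)$, $f\mapsto f(b)$, is injective. Thus $u(\fu)=\Vl B$.

The extension $\Vl M^\psi$ of $\Vl B$ by $\Q_\ell(1)$ is classified, up to sign, by the Kummer class of $Q_\psi$. So the restriction of $\psi\circ\eta$ to $\fu$ is given by the Kummer map of $\pm Q_\psi$, with values in $\Vl B^\vee=\Hom(\Vl B,\Q_\ell(1))$. If $\psi$ is abelian, this map is non-zero, whence $\beta_\psi\neq0$. If $Q_\psi=\varphi_\calL(b)$, then $\beta_\psi(U,U')=\pm e^{\calL}(u(U),u(U'))$, where $e^\calL$ is the alternating Riemann form of $\calL$.
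\end{proof}

\subsection{Fixed vectors}

Let $\fg^\circ\subset\fg$ and $\fh^\circ\subset\fh$ be the Zariski open subsets where $X_B$ is invertible. If $X\in\fg^\circ$ and $c(X)\ne0$, then $X$ kills a unique vector of the form $(x_H,x_B,1)$, namely
\[
x_B=-X_B^{-1}u(X),\qquad x_H=\frac{\eta(X)X_B^{-1}u(X)-z(X)}{c(X)}.
\]
Put $\rho(X)=\max(1,|x_B|)$. This is a power of $\ell$, and it is defined and locally constant on all of $\fg^\circ$.

\begin{prop}\label{prop:fixed}
Let $\Psi$ be a finite set of characters of $H$, each toric or abelian, and let $\Gamma>0$. There is $X\in\fg^\circ$ with $c(X)\ne0$ such that
\[
|\psi(x_H)|>\Gamma\rho(X)\ \text{ for all }\psi\in\Psi,\qquad
|\psi(x_H)|>\Gamma\rho(X)^2\ \text{ if $\psi\in\Psi$ is toric or symplectic.}
\]
\end{prop}

\begin{proof}
Write $\psi(x_H)=P_\psi/c$, where $P_\psi=\psi(\eta X_B^{-1}u-z)$ is a regular function on $\fg^\circ$. Call $\psi$ \emph{polar} if $P_\psi$ does not vanish identically on $\fh^\circ$.

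\emph{Toric characters are polar.} Let $\alpha\in L^\times$ be the first coordinate of the image of $\gamma$. The homomorphism $M\to\Gm$ maps our representation onto the two-dimensional Kummer representation of $\alpha$, on which $X$ acts by a matrix $\left(\begin{smallmatrix}c&z_\alpha\\0&0\end{smallmatrix}\right)$. Comparing the vectors killed by $X$, we find that $\psi(x_H)+z_\alpha/c$ is a linear function of $x_B$. Hence $P_\psi=-z_\alpha$ on $\fh^\circ$. This is not identically zero, because the $\ell$-power roots of $\alpha$ generate an infinite extension of $L(\mu_{\ell^\infty})$.

\emph{Symplectic characters are polar.} For $X\in\fg^\circ$ and $U\in\fu$, the function $s\mapsto P_\psi(X+sU)$ is a polynomial of degree at most $2$, in which the coefficient of $s^2$ is
\begin{equation}\label{eq:coef}
\psi\bigl(\eta(U)X_B^{-1}u(U)\bigr).
\end{equation}
Suppose $\psi$ is not polar and let $X\in\fh^\circ$. Then the quadratic form \eqref{eq:coef} in $U$ is zero. Evaluating its polarization at $U$ and $[X,U']$ and using \eqref{eq:bracket}, we get
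\[
\beta_\psi(U,U')-\beta_\psi(U',U)=0.
\]
So $\beta_\psi$ is symmetric. By Lemma~\ref{lem:lie}(3), $\psi$ is not symplectic.

\emph{Characters that are not polar.} Let $\psi\in\Psi$ be such a character. It is abelian, so $\beta_\psi$ is symmetric and non-zero. The function $F_\psi=P_\psi/c$ is regular on $\fg^\circ$, and $F_\psi(X+sU)$ is again a polynomial of degree at most $2$ in $s$. For $X\in\fh^\circ$, its coefficient of $s^2$ is
\[
\lim_{\varepsilon\to0}\frac{\psi\bigl(\eta(U)(X_B+\varepsilon)^{-1}u(U)\bigr)}{2\varepsilon}
=-\frac12\psi\bigl(\eta(U)X_B^{-2}u(U)\bigr),
\]
as one sees by approaching $X$ along $X+\varepsilon X_0$. For $U=[X,U']$ this equals $\frac12\beta_\psi(U',U')$. So this coefficient does not vanish identically on $\fh^\circ\times\fu$.

\emph{Conclusion.} Choose $(X,U)\in\fh^\circ\times\fu$ such that this coefficient is non-zero for every non-polar $\psi\in\Psi$, and $P_\psi(X)\ne0$ for every polar $\psi\in\Psi$. Put $X'=X+sU$. As $|s|\to\infty$ we have $\rho(X')=O(|s|)$, while $|F_\psi(X')|$ grows like $|s|^2$. We can therefore fix $s$ such that $|F_\psi(X')|>\Gamma\rho(X')$ for the non-polar $\psi$ and $P_\psi(X')\ne0$ for the polar ones.

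Now consider $X'+\varepsilon X_0$ with $\varepsilon\ne0$ tending to $0$. The value of $\rho$ is eventually constant, the inequalities for the non-polar characters persist, and $|\psi(x_H)|\to\infty$ for the polar ones. So this element works for small $\varepsilon$.
\end{proof}

\begin{remark}
The non-polar case is needed because of the deficient points of Jacquinot and Ribet \cite{JR}.
\end{remark}

\subsection{Prescribing the reduction of a point}

The description of reductions through Frobenius elements in the next proof is standard; compare \cite{Pink}.

\begin{cor}\label{cor:xi}
Let $\Psi$ and $\Gamma$ be as above. There is $\xi\in M[\ell^\infty]$, whose image in $B$ has some order $\rho$, with the following properties.
\begin{enumerate}
\item For $\psi\in\Psi$, the root of unity $\psi(\rho\xi)$ has order $>\Gamma$. If $\psi$ is toric or symplectic, so does $\psi(\rho\xi)^\rho$.
\item Every neighborhood of $1$ in $\Gal(L_\infty/L)$ contains a non-empty open set $\mathcal U$ such that, for almost all $\PP$ with Frobenius in $\mathcal U$, the $\ell$-primary part of $\gamma\bmod\PP$ is $\xi\bmod\PP$.
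\end{enumerate}
\end{cor}

\begin{proof}
Take $X$ as in Proposition~\ref{prop:fixed}, and let $\xi$ be the class of $-(x_H,x_B)$ in $\Vl M/\Tl M=M[\ell^\infty]$. Then $\rho=\rho(X)$, and (1) holds.

On the open set of $\sigma\in\Gal(L_\infty/L)$ for which $\sigma-1$ is invertible on $\Vl M$, define
\[
\xi(\sigma)=(\sigma-1)^{-1}\kappa(\sigma)\bmod\Tl M.
\]
This function is locally constant. For large $e$, the element $\sigma=\exp(\ell^eX)$ lies in this open set and in the given neighborhood of $1$. It fixes $(x_H,x_B,1)$, so $\xi(\sigma)=\xi$. Let $\mathcal U$ be a small neighborhood of $\sigma$.

Let $\PP\nmid\ell$ be a place of good reduction for $M$ and $\gamma$, with Frobenius $\sigma_\PP\in\mathcal U$. The $\ell$-primary parts of the reductions of the $\gamma_j$ form an element $v$ of $\Vl M=\varprojlim M[\ell^\infty]$, and $(\sigma_\PP-1)v=\kappa(\sigma_\PP)$. The class of $v$ modulo $\Tl M$ is the $\ell$-primary part of $\gamma\bmod\PP$, and it equals $\xi(\sigma_\PP)=\xi$.
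\end{proof}

\section{Reductions of quadratic maps}\label{sec:reduction}

\subsection{Returning to a fiber}\label{sec:return}

Let $(t_k)$ be a quadratic sequence with $p(t_k)=kb$. Let $B$ be an abelian subvariety containing $b$, and restrict $T$ to $B$. The torsors
\[
M^-=T\otimes[-1]^*T^{-1},\qquad M^+=\tau_b^*T\otimes T^{-1}
\]
are algebraically trivial. They are therefore semi-abelian varieties, extensions of $B$ by $G$, with origins $t_0\otimes t_0^{-1}$ and $t_1\otimes t_0^{-1}$. They carry the points
\[
\gamma^-=t_1\otimes t_{-1}^{-1},\qquad\gamma^+=t_2\otimes t_1^{-1},
\]
both of which lie over $b$.

\begin{lemma}\label{lem:ward}
For all but finitely many $\pp$, and every $N\in\Z$ with $Nb\equiv0\bmod\pp$, we have
\[
(t_N/t_0)^2=(N\gamma^-)\cdot(N\gamma^+)^N\qquad\text{in }G(\F_\pp).
\]
\end{lemma}

\begin{proof}
Consider the following elements of $I^3$:
\[
R^-=([e_1]-1)([e_2]-1)-([-e_1]-1)([-e_2]-1),\qquad
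R^+=([e_1]-1)([e_2]-1)([e_3]-1).
\]
By rigidity, the group law of $M^-$ is given by the restriction of $1_{R^-}$ to $x_0=0$. That of $M^+$ is given by the restriction of $1_{R^+}$ to $x_0=0$, $x_3=b$. Since $(t_k)$ is quadratic, it follows that
\[
k\gamma^-=t_k\otimes t_{-k}^{-1},\qquad k\gamma^+=t_{k+1}\otimes t_k^{-1}\qquad(k\in\Z).
\]
Now reduce modulo $\pp$. The section $1_{R^+}$ is tautological on $x_3=0$, so the map $k\mapsto t_{N+k}/t_k\in G(\F_\pp)$ has trivial second differences. Thus
\[
t_{N+k}/t_k=(t_N/t_0)\cdot(N\gamma^+)^k.
\]
Taking $k=-N$ gives $N\gamma^-=(t_N/t_0)(t_0/t_{-N})=(t_N/t_0)^2(N\gamma^+)^{-N}$.
\end{proof}

\subsection{Filling a fiber}

\begin{prop}\label{prop:fill}
Let $\omega$ be rich and let $\lambda_0\in\Lambda$. Let $\ell$ be an odd prime, and let $L$ be a finite extension of $K(A[\ell],\mu_\ell)$. For every $\zeta$ in some Zariski dense subset of $G[\ell^\infty]$, there are a finite Galois extension $L'/L$ of $\ell$-power degree containing $L(\zeta)$ and an element $\tau\in\Gal(L'/L(\zeta))$ with the following property. For almost all $\PP$ whose Frobenius in $\Gal(L'/L)$ is $\tau$, there is a coset $C\subset\Lambda$ such that
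\[
\omega(\lambda)\equiv\zeta\cdot\omega(\lambda_0)\pmod\PP\qquad\text{for all }\lambda\in C.
\]
\end{prop}

\begin{proof}
The Zariski closure of a set of torsion points of $G$ is a finite union of torsion translates of subtori \cite{Laurent}. So, given a finite set $\calX$ of non-trivial characters, it suffices to find $\zeta$ with the stated property such that $\chi(\zeta)\ne1$ for all $\chi\in\calX$. We are free to replace each $\chi$ by a positive power.

Choose $\mu$ such that $t_k=\omega(\lambda_0+k\mu)$ is degenerate at no $\chi\in\calX$. After a translation of $A$ we have $p(t_k)=kb$. After replacing $\mu$ by a multiple, the Zariski closure $B$ of $\Z b$ is an abelian subvariety. We apply Section~\ref{sec:kummer} to
\[
M=M^-\times_BM^+,\qquad H=G\times G,\qquad\gamma=(\gamma^-,\gamma^+).
\]
Because $A[\ell]$ and $\mu_\ell$ are defined over $L$, the Galois action on $\Tl M\oplus\Z_\ell$ is unipotent modulo $\ell$. Hence $\Gal(L_\infty/L)$ is a pro-$\ell$ group.

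For $\chi\in\calX$, let $\chi^-$ and $\chi^+$ be the characters of $H$ obtained by applying $\chi$ to the first and to the second factor. Write $\calL=\calL_\chi|_B$. There are three cases.
\begin{itemize}
\item If $\calL\notin\Pic^0(B)$, then $\varphi_\calL(b)$ has infinite order, so $\chi^+$ is symplectic.
\item If $\calL\in\Pic^0(B)$ has infinite order, then $Q_{\chi^-}=\calL^{\otimes2}$, so $\chi^-$ is abelian.
\item If $\calL$ has finite order, we may assume it is trivial. In a suitable trivialization, the image of $t_k$ has coordinate $\alpha^k\alpha'^{\,k(k-1)/2}$ with $\alpha,\alpha'\in K^\times$. By non-degeneracy, $\alpha$ and $\alpha'$ are not both roots of unity. The points $\gamma^+$ and $\gamma^-$ have coordinates $\alpha'$ and $\alpha^2/\alpha'$. So one of $\chi^+$, $\chi^-$ is toric.
\end{itemize}
Let $\Psi$ consist of the characters so obtained. Put $J=\#\calX+1$ and $\Gamma=J^3$, and let $\xi=(\xi^-,\xi^+)$ and $\rho$ be given by Corollary~\ref{cor:xi}. Set
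\[
g_1=\rho\xi^-,\qquad g_2=(\rho\xi^+)^\rho\qquad\text{in }G[\ell^\infty].
\]
For each $\chi\in\calX$, one of $\chi(g_1)$, $\chi(g_2)$ has order $>J^3$.

If $\chi(g_1^jg_2^{j^2})=1$ for two distinct values $j,j'$ in $\{1,\dots,J\}$, then $jj'(j-j')$ kills both $\chi(g_1)$ and $\chi(g_2)$, which is impossible. So there is $j$ such that $\chi(g_1^jg_2^{j^2})\ne1$ for all $\chi\in\calX$. As $\ell$ is odd, we can define $\zeta\in G[\ell^\infty]$ by
\[
\zeta^2=g_1^jg_2^{j^2}.
\]
Take $\mathcal U\subset\Gal(L_\infty/L(\zeta))$ as in Corollary~\ref{cor:xi}(2). Choose $L'\subset L_\infty$ and $\tau$ so that every extension of $\tau$ to $L_\infty$ lies in $\mathcal U$.

Let $\PP$ have Frobenius $\tau$, and exclude the places above finitely many primes. Let $\F$ be the residue field of $L$ at $\PP$, and let $m$ be the prime-to-$\ell$ part of $\#M(\F)$. Choose an integer $N$ that is divisible by $2m^2$ and congruent to $j\rho$ modulo the order of $\xi$. Then $N\gamma\equiv j\rho\xi$ and $Nb\equiv0$. Lemma~\ref{lem:ward} gives
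\[
(t_N/t_0)^2\equiv g_1^jg_2^{j^2}=\zeta^2\pmod\PP.
\]
Let $N_0$ be the order of $b\bmod\PP$. The map $i\mapsto t_{iN_0}/t_0\in G(\F)$ is polynomial, and $2m$ divides $N/N_0$. By \eqref{eq:poly}, the element $t_N/t_0$ has $\ell$-power order. Hence $t_N\equiv\zeta\cdot t_0$, and Lemma~\ref{lem:basic}(3) provides the coset.
\end{proof}

\begin{cor}\label{cor:dense}
If $\omega$ is rich and $W\subsetneq T$ is closed, there is a coset $C$ with $\omega(C)\cap W=\emptyset$. In particular, the image of a rich map is Zariski dense.
\end{cor}

\begin{proof}
Choose $\lambda_0$ such that $W$ does not contain the fiber of $p$ through $\omega(\lambda_0)$. Choose $\zeta$ as in Proposition~\ref{prop:fill} with $\zeta\cdot\omega(\lambda_0)\notin W$. This point stays outside $W$ modulo almost all $\PP$. By Chebotarev's theorem, one of these places has Frobenius $\tau$.
\end{proof}

\section{Covers of torus torsors}\label{sec:covers}

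\subsection{Standard \'etale covers}

For $d\ge1$, put $T^{(d)}=T^{\otimes(2d+1)}\otimes[-1]^*T^{\otimes(2d-1)}$. The theorem of the cube gives $[2d]^*T\cong(T^{(d)})^{\otimes d}$. We thus obtain a finite \'etale morphism
\[
f_d\colon T^{(d)}\longrightarrow T
\]
that lies over $[2d]\colon A\to A$ and is equivariant for $[d]\colon G\to G$. We call it a \emph{standard cover}.

\begin{lemma}\label{lem:lift}
Let $\omega$ be rich. Over a finite extension of $K$, there is a rich map $\omega'$ with values in $T^{(d)}$ such that $f_d(\omega'(\lambda))=\omega(2d\lambda)$ for all $\lambda$.
\end{lemma}

\begin{proof}
Let $\omega$ lie over $(x_0,\dots,x_r)$, and choose $x_0'$ with $2dx_0'=x_0$. Take any quadratic map $\omega''$ into $T^{(d)}$ over $(x_0',x_1,\dots,x_r)$. By Lemma~\ref{lem:basic}, the quotient $\omega(2d\lambda)/f_d(\omega''(\lambda))$ is a polynomial map to $G$. Extracting $d$th roots of its coefficients in \eqref{eq:poly}, we write it as $q(\lambda)^d$ with $q$ polynomial. Put $\omega'=q\omega''$.

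Suppose that $k\mapsto\omega'(\lambda_0+k\mu)$ is degenerate at $\chi$, by means of a section $s$ of $(T^{(d)})^{\chi^m}$ over $x+B$. Then $s^d$ is a section of $[2d]^*T^{\chi^m}$. Translations by $B[2d]$ multiply it by constants, which are $2d$th roots of unity. So $s^{2d^2}$ descends to a section of $T^{\chi^{2dm}}$ over $2dx+B$. It follows that $k\mapsto\omega(2d\lambda_0+k\mu)$ is degenerate at $\chi$. Hence $\omega'$ is rich.
\end{proof}

Let $Y\to V$ be a Galois cover of normal varieties over an algebraically closed field of characteristic $0$, with group $\Delta$. Write $\Din$ for the normal subgroup generated by the stabilizers of the points of $Y$. Then $Y/\Din$ is the maximal \'etale subcover. Stabilizers are unchanged by \'etale base change, so:
\begin{itemize}
\item[($*$)] If $V'\to V$ is a connected finite \'etale cover that dominates $Y/\Din$, then each component of $Y\times_VV'$ is Galois over $V'$ with group $\Din$, and has no non-trivial \'etale subcover.
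\end{itemize}

Call a Galois cover $Y\to T_{\Kb}$ \emph{prepared} if it has no non-trivial \'etale subcover, and the same is true of the components of the geometric generic fiber of $Y\to A$, viewed as covers of $G$.

\begin{lemma}\label{lem:prepare}
Let $Y\to T_{\Kb}$ be Galois with group $\Delta$. There is a composite $T'\to T$ of standard covers such that the components of $Y\times_TT'$ are prepared, with group $\Din$.
\end{lemma}

\begin{proof}
Let $d=\#\Delta$. We pull back three times by standard covers with parameter $d$. The monodromy of $Y/\Din$ is a homomorphism from $\pi_1(T)$ to a group of exponent dividing $d$. After the first pull-back it is trivial on $\pi_1(G)$, so it factors through $\pi_1(A)$. After the second it is trivial. By ($*$), the components now have group $\Din$ and no non-trivial \'etale subcover, and this remains so after further \'etale pull-backs.

The third pull-back acts on the geometric generic fiber as the pull-back by $[d]\colon G\to G$. This isogeny dominates every connected \'etale cover of $G$ of degree dividing $d$. We conclude by applying ($*$) to that fiber.
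\end{proof}

\subsection{Prepared covers}

\begin{prop}\label{prop:core}
Let $\omega$ be rich. Let $Y\to T$ be a geometrically integral Galois cover over $K$, with group $\Delta$, such that $Y_{\Kb}$ is prepared. Then, for all $\lambda$ in some coset, $Y$ is \'etale over $\omega(\lambda)$ with integral fiber.
\end{prop}

\begin{proof}
Let $Z\to A$ be the normalization of $A$ in the algebraic closure of $K(A)$ in $K(Y)$. It is Galois, with group $\Delta/\Df$ for a normal subgroup $\Df$, and $Y/\Df=Z\times_AT$.

\emph{Step 1: the base.} A non-trivial \'etale subcover of $Z\to A$ would pull back to one of $Y\to T$, so there is none. Apply Theorem~\ref{thm:CDJLZ}, after translating by $-p(\omega(0))$, and restrict $\omega$ to the resulting coset. We may then assume that the fiber of $Z$ over $p(\omega(\lambda))$ is integral for every $\lambda$.

\emph{Step 2: the general fiber.} Let $d=\#\Delta$. The geometric generic fiber of $Y\to Z$ is a Galois cover of $G$ with group $\Df$. Since $Y$ is prepared, its pull-back by $[d]$ is irreducible. These properties are constructible. So they hold for $Y_z\to G$ whenever $z\in Z(\Kb)$ lies over a suitable dense open set $A^\circ\subset A$.

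For such $z$, the cover $Y_z\to G$ has no non-trivial \'etale subcover, because any \'etale subcover is dominated by $[d]$. Hence its pull-back by every $[m]$ is irreducible, and Theorem~\ref{thm:DZ} applies to it.

\emph{Step 3: prescribing a Frobenius element.} Fix $\delta\in\Df$. Choose $\lambda_0$ such that $t_0=\omega(\lambda_0)$ lies over $A^\circ$, and choose $z\in Z(\Kb)$ over $p(t_0)$. Let $\ell>d$ be an odd prime, and put $L=K(z,A[\ell],\mu_\ell)$. Identify $G$ with the fiber through $t_0$ by $g\mapsto g\cdot t_0$.

By Theorem~\ref{thm:DZ}, we can choose $\zeta$, $L'$ and $\tau$ in Proposition~\ref{prop:fill} so that $Y$ is \'etale over $\zeta\cdot t_0$ and $\Gal(\Kb/L(\zeta))$ acts transitively on the fiber of $Y_z$ over this point. Let $y$ be a point of that fiber. Then $L(\zeta,y)/L(\zeta)$ is Galois of degree $\#\Df<\ell$. It is therefore linearly disjoint from $L'/L(\zeta)$.

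By Chebotarev's theorem, there are places $\PP$, above infinitely many primes, with a Frobenius element $\sigma\in\Gal(\Kb/L)$ such that
\[
\sigma|_{L'}=\tau,\qquad\sigma(y)=\delta y.
\]
Take one of them, outside the finitely many exceptions, so that in particular a model of $Y\to T$ is \'etale over the reduction of $\zeta\cdot t_0$. Proposition~\ref{prop:fill} gives a coset on which $\omega(\lambda)\equiv\zeta\cdot t_0\pmod\PP$.

For $\lambda$ in this coset, $Y$ is \'etale over $\omega(\lambda)$. Moreover, reduction identifies the fibers over $\omega(\lambda)$ and $\zeta\cdot t_0$, compatibly with $\Delta$ and $\sigma$. Let $D_\lambda\subset\Delta$ be the decomposition group of a point over $\omega(\lambda)$, that is, the image of $\Gal(\Kb/K)$. We have shown that $D_\lambda$ contains a conjugate of $\delta$.

\emph{Step 4: conclusion.} The restriction of $\omega$ to this coset is again rich, so we can repeat Step 3 for each $\delta\in\Df$ in turn. On the final coset, $D_\lambda$ meets the $\Delta$-conjugacy class of every element of $\Df$. By Step 1, we also have $D_\lambda\Df=\Delta$.

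Let $\delta\in\Df$ and suppose $g\delta g^{-1}\in D_\lambda$. Writing $g=g'g''$ with $g'\in D_\lambda$ and $g''\in\Df$, we get $g''\delta g''^{-1}\in D_\lambda$. So $D_\lambda\cap\Df$ meets every conjugacy class of $\Df$. A finite group is not the union of the conjugates of a proper subgroup, so $D_\lambda\supset\Df$. Hence $D_\lambda=\Delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Since richness passes to cosets, we can treat $W$ and the covers one at a time. Corollary~\ref{cor:dense} deals with $W$. If $Y_i$ is not geometrically integral, then it has no $K$-point, and it has a non-trivial \'etale subcover given by an extension of constants. There is nothing to prove in that case, so assume that $Y_i$ is geometrically integral.

Let $Y$ be the Galois closure of $Y_{i,\Kb}\to T_{\Kb}$, with group $\Delta$, and write $Y_{i,\Kb}=Y/\Delta_i$. Let $T'\to T$ be as in Lemma~\ref{lem:prepare}. Choose a finite extension $K'/K$ over which $Y\to Y_i$, the action of $\Delta$ and the components of $Y\times_TT'$ are defined. By Lemma~\ref{lem:lift}, we may also assume that the restriction of $\omega$ to a subgroup of finite index lifts to a rich map with values in $T'(K')$.

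Apply Proposition~\ref{prop:core} over $K'$ to one component of $Y\times_TT'$; the others are its translates by $\Delta$. We obtain a coset of $\lambda$ for which $Y$ is \'etale over $\omega(\lambda)$ and the orbits of $\Gal(\Kb/K')$ on the fiber are the orbits of $\Din$. So all its orbits on the fiber of $Y_i$ have cardinality $[\Din\Delta_i:\Delta_i]$.

If $Y_i$ is ramified, then $\Din\not\subset\Delta_i$, so this number exceeds $1$. This proves (1). For (2), note that $Y/\Din\Delta_i$ is the maximal \'etale subcover of $Y_{i,\Kb}$, and so descends to $K$. If $Y_i$ has no non-trivial \'etale subcover, then $\Din\Delta_i=\Delta$, and the fiber is a single orbit.\qed

\section{Integral points}\label{sec:integral}

We now construct rich maps with values in $\calT(\calO_S)$. The model is arbitrary, so some care is needed at the primes outside $S$ where it is not a torsor over an abelian scheme.

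\begin{prop}\label{prop:integral}
Suppose that $\calT(\calO_S)\ne\emptyset$ and that $A(K)$ is Zariski dense in $A$. Suppose also that $\calO_S^\times$ is infinite, or that $T^\chi$ is non-trivial for all $\chi\ne1$. Then there is a rich quadratic map with values in $\calT(\calO_S)$.
\end{prop}

\begin{proof}
\emph{Construction.} Fix $t_0\in\calT(\calO_S)$, lying over $x_0$, and points $x_1,\dots,x_r$ that generate a subgroup of finite index in $A(K)$. Let $\omega_0$ be a quadratic map over $(x_0,\dots,x_r)$ with $\omega_0(0)=t_0$. There is a finite set $\Sigma$ of primes, disjoint from $S$, such that outside $S\cup\Sigma$ the model $\calT$ is a $G$-torsor over an abelian scheme and $\omega_0$ is integral.

Let $v\in\Sigma$. Choose a section $s_v$ of $p$ near $x_0$ with $s_v(x_0)=t_0$. Since $\calT(\calO_v)$ is open in $T(K_v)$, there are open subgroups $G_v\subset G(\calO_v)$ and $A_v\subset A(K_v)$ such that
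\[
G_v\cdot s_v(x_0+A_v)\subset\calT(\calO_v).
\]
Let $R^+=\sum c_\lambda[\lambda]$ be the cube relation from the proof of Lemma~\ref{lem:ward}. The quotient of $\bigotimes(s_v\circ s_\lambda)^{\otimes c_\lambda}$ by $1_{R^+}$ is a continuous $G(K_v)$-valued function on $(x_0+A_v)\times A_v^3$, equal to $1$ at $(x_0,0,0,0)$. After shrinking $A_v$, it takes values in $G_v$.

Replacing $\Z^r$ by a subgroup of finite index, we may assume that $x_1,\dots,x_r$ lie in every $A_v$. The map
\[
q\colon\Z^r\longrightarrow\prod_{v\in\Sigma}G(K_v)/G_v,\qquad
\lambda\longmapsto\bigl(\omega_0(\lambda)/s_v(p(\omega_0(\lambda)))\bigr)_v
\]
then has trivial third differences. So it is polynomial, and $q(0)=1$. By finiteness of the class number, the image of $G(\calO_{S\cup\Sigma})$ in the target has finite index $m$. By \eqref{eq:poly}, the map $\lambda\mapsto q(2m\lambda)$ lifts to a polynomial map $g\colon\Z^r\to G(\calO_{S\cup\Sigma})$. Then
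\[
\omega_1(\lambda)=g(\lambda)^{-1}\omega_0(2m\lambda)
\]
is quadratic and lies in $G_v\cdot s_v(x_0+A_v)$ for all $v\in\Sigma$. Its values are therefore in $\calT(\calO_S)$.

If $\calO_S^\times$ is finite, put $\omega=\omega_1$. Otherwise, write $G=\Gm^e$, choose $\varepsilon\in\calO_S^\times$ of infinite order with $(\varepsilon^\Z)^e\subset G_v$ for all $v\in\Sigma$, and put
\[
\omega(\lambda,k_1,\dots,k_e)=(\varepsilon^{k_1},\dots,\varepsilon^{k_e})\cdot\omega_1(\lambda).
\]
In both cases $\omega$ is a quadratic map from a lattice $\Lambda$ to $\calT(\calO_S)$. Its projection to $A$ is a coset of a subgroup of finite index in $A(K)$, hence is Zariski dense.

\emph{Richness.} For each $\chi\ne1$ we construct a non-constant polynomial map $h_\chi$ from $\Lambda$ to a $\Q$-vector space that is constant on every line $\lambda_0+\Z\mu$ along which $\omega$ is degenerate at $\chi$. This suffices, since finitely many non-zero polynomials $\mu\mapsto h_\chi(\lambda_0+\mu)-h_\chi(\lambda_0)$ have a common non-zero.

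Suppose that $\calL_\chi$ has infinite order. Let $\hat h$ be its N\'eron--Tate height, including the linear part, and put $h_\chi=\hat h\circ p\circ\omega$. The height pairing on $A(K)\times A^\vee(K)$ is non-degenerate modulo torsion. If $\varphi_{\calL_\chi}\ne0$, then $\varphi_{\calL_\chi}(A(K))$ is infinite, so the quadratic part of $\hat h$ is non-zero on $A(K)$. Otherwise $\calL_\chi$ is a point of infinite order of $A^\vee(K)$, and $\hat h$ is a non-zero linear form. So $h_\chi$ is not constant. On the other hand, $\hat h$ is constant on any translate of an abelian subvariety on which $\calL_\chi$ has finite order. So $h_\chi$ is constant on a progression inside each degenerate line, hence on the whole line.

Suppose that $T^{\chi^n}\cong\Gm\times A$ for some $n\ge1$, and let $f\colon T\to\Gm$ be the resulting function. Let $h_\chi$ be $f\circ\omega$, viewed in $K^\times\otimes\Q$. By hypothesis $\calO_S^\times$ is infinite, so $h_\chi$ is not constant in the variables $k_i$. It is constant on degenerate lines, because a section of a trivial torsor over a translate of an abelian variety is constant.
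\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
We check the hypotheses of Proposition~\ref{prop:integral}. The first two are clear. If $T^\chi$ is trivial for some $\chi\ne1$, then $T$ has a non-constant invertible function $f$. Both $f$ and $1/f$ have bounded denominators on $\calT(\calO_S)$, so the values of $f$ there lie in finitely many cosets of $\calO_S^\times$. By density, $\calO_S^\times$ is infinite.

We thus have a rich map with values in $\calT(\calO_S)$. By Theorem~\ref{thm:main}, for every closed $W\subsetneq T$, one of its values lies outside $W$ and outside all the $\pi_i(Y_i(K))$.
\end{proof}

\begin{remark}
Every torus splits over a finite extension, and every abelian variety acquires a Zariski dense set of rational points over a finite extension \cite{FreyJarden}. So, after enlarging $K$ and $S$, the integral points on any torus torsor over an abelian variety are Zariski dense and have the weak Hilbert property.
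\end{remark}

\section{The example of elliptic divisibility sequences}\label{sec:example}

Let $O$ be the origin of $E$, let $\calL=\calO_E(-O)$, and let $T$ be the $\Gm$-torsor of non-zero vectors of $\calL$. The inclusion $\calL\subset\calO_E$ defines a regular function $w$ on $T$, linear on the fibers, with divisor $T_O$. We have $K(T)=K(E)(w)$.

Rigidify $\calL$ by the point $t_0\in T_O$ given by the local parameter $z=x/y$. For $k\ne0$, the function $\psi_k$ has divisor $[k]^*(O)-k^2(O)$ and leading term $kz^{1-k^2}$. So multiplication by $\psi_k$ is the unique isomorphism $\calL^{\otimes k^2}\to[k]^*\calL$ that respects the rigidifications.

Let $t_1\in T_P$ be the point with $w(t_1)=1$, and let $t_k\in T_{kP}$ be the image of $t_1^{\otimes k^2}$ under this isomorphism. Then
\[
w(t_k)=W_k.
\]
If $R=\sum c_k[k]\in I^3$, then $\sum c_kk^2=0$. By rigidity, the corresponding product of these isomorphisms is the restriction of $1_R$ to $x_0=0$. So $(t_k)$ is quadratic. It is rich, because $P$ has infinite order and $\deg\calL\ne0$.

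\begin{proof}[Proof of Corollary~\ref{cor:eds}]
(1) Let $V\to\A^1$ be the normalization of the $w$-line in the field $K(w)[X]/(F)$, and let $K_1$ be its field of constants. The morphism $w\colon T\to\A^1$ is smooth and surjective with geometrically irreducible fibers, namely $E\smallsetminus\{O\}$ for $w\ne0$ and $\Gm$ for $w=0$. Hence $Y=V\times_{\A^1}T$ is a geometrically integral cover of $T_{K_1}$, and its subcovers are pull-backs of subcovers of $V$.

\'Etaleness descends along $w$, and $\A^1_{\Kb}$ is simply connected. So $Y\to T_{K_1}$ has no non-trivial \'etale subcover. Outside finitely many values of $w$, the fiber of $Y$ over $t_k$ is $\operatorname{Spec}K[X]/(F(W_k,X))$. We conclude by applying Theorem~\ref{thm:main}(2), over $K_1$, to the restriction of $(t_k)$ to the given progression.

(2) Suppose that the divisor of $f$ on $T$ is not divisible by $d$. Then the normalization of $T$ in each factor of $K(T)[X]/(X^d-f)$ is ramified. By Theorem~\ref{thm:main}(1), there is a progression on which $f(kP,W_k)$ is defined and is not a $d$th power. This contradicts the hypothesis.

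So the divisor of $f$ is divisible by $d$. Restricting to the generic fiber of $p$, we can write $f=gw^eh^d$ with $g\in K(E)$, $e\in\Z$ and $h\in K(E)(w)$. Then $\divisor(g)+e(O)$ is divisible by $d$. Taking degrees shows that $d$ divides $e$, so $w^e$ can be absorbed into $h^d$.
\end{proof}

For instance, take $E\colon y^2+y=x^3-x$ and $P=(0,0)$. The numbers $(-1)^kW_{2k-3}$, for $k\ge0$, form the Somos-4 sequence
\[
1,\ 1,\ 1,\ 1,\ 2,\ 3,\ 7,\ 23,\ 59,\ 314,\ \dots
\]
By Corollary~\ref{cor:eds}(1), every irreducible $F\in\Q[w,X]$ of positive degree in $X$ stays irreducible when $w$ is replaced by the terms of this sequence along a suitable arithmetic progression of indices.

\end{document}
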